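\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{center}
{\LARGE\bf The thin-shell limit of rotating solitonic boson stars}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A solitonic boson star (SBS) is a region of almost constant scalar amplitude enclosed by a thin shell. The thin-shell limit of spherical SBS is known analytically, whereas rotating SBS have been studied numerically. We derive the thin-shell limit of rotating SBS in full General Relativity, for any winding number $m$ and any compactness, as an asymptotic expansion in $m\sigma_0$, where $\sigma_0$ is the vacuum parameter of the potential. The spin $j=J/M^2$ is of order $m\sigma_0$ and there is no ergoregion. We express all Geroch-Hansen moments through solutions of ordinary differential equations. The current moments are of order $j$ and the mass moments of order $j^2\ln j$ at every multipole order, in contrast with the Kerr law $j^l$. We determine the signs of the leading terms. In particular, the reduced quadrupole tends to $+\infty$, the reduced octupole tends to $-\infty$, and the reduced hexadecapole reverses its sign before the mass maximum.
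\end{abstract}

\section{Introduction}

Gravitational wave observations \cite{LIGO} make it possible to ask whether a compact object is a Kerr black hole. Boson stars are among the few alternatives that follow from a consistent field theory \cite{CardosoPani}. Especially compact ones arise for the solitonic potential \cite{FLP}
\begin{equation}
V=\mu^2|\Phi|^2\left(1-\frac{2|\Phi|^2}{\sigma_0^2}\right)^2 .
\end{equation}
As $\sigma_0\to0$, a spherical solitonic boson star (SBS) becomes a ball of stiff fluid bounded by a domain wall \cite{FLP,Boskovic}. Rotating SBS can also be ultracompact, and they survive long nonlinear evolutions \cite{Evstafyeva}.

The exterior of a rotating star is characterized by its Geroch-Hansen (GH) mass and current moments $M_l$ and $S_l$ \cite{GH}. We use the convention in which Kerr has $M_l+iS_l=M^{l+1}(ij)^l$, with $j=J/M^2$. The reduced moments
\begin{equation}
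m_{2n}=\frac{(-1)^nM_{2n}}{M^{2n+1}j^{2n}},\qquad
s_{2n+1}=\frac{(-1)^nS_{2n+1}}{M^{2n+2}j^{2n+1}}
\end{equation}
equal one for Kerr. For rigidly rotating fluid stars they have finite limits as $j\to0$ \cite{Hartle,Conde}.

The lowest moments of boson stars were computed numerically in \cite{Ryan,Vaglio,Adam}. The work closest to ours is the survey of Sukhov \cite{Sukhov}, which follows SBS of winding number $m=1$ down to $\sigma_0=0.15$ and computes $m_2,s_3,m_4,s_5$. It finds nearly Kerr values for $0.3\le\sigma_0\le0.5$. At smaller $\sigma_0$ the compactness drops, ergoregions leave the stable branch, and $s_3$ and $m_4$ turn negative. The survey points out that there is no analytical approximation for these stars, so the limit $\sigma_0\to0$ remained undetermined.

The obstacle is that a rotating scalar field vanishes on the axis, and is never a uniformly small perturbation of a spherical one (see \cite{Kobayashi}). The slow-rotation scheme of \cite{Delgado} treats a free field by averaging the Einstein equations over angles, which removes the higher multipoles. The analytical profiles of \cite{DeVries} describe flat space in $2+1$ dimensions.

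In this article we construct the missing approximation by treating the hole of the torus as a vortex line that pierces a spherical star. This picture is familiar for non-gravitating superfluid droplets \cite{Kartashov}, and so is the replacement of a vortex core by a line tension \cite{Horn}. We couple both to strong gravity and obtain the moments of all orders, for all $m$.

Like the approximations of \cite{FLP,Hartle}, ours is an asymptotic expansion. We assume that the family of solutions exists and admits the expansion, and we find the order of the remainders by power counting. We do not prove existence or convergence. The inequalities for the expansion coefficients are proved, and no numerical computation is used.

Section 2 describes the model and Section 3 sets up the expansion. In Section 4 we obtain the spin, a bound that excludes ergoregions, and the multipole moments. Section 5 contains the conclusions. The longer derivations are in the Appendix.

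\section{Model}

We use the Lagrangian $\mathcal R/2\kappa-|\partial\Phi|^2-V$ with $\kappa=\mu=1$, so that $\sigma_0$ is normalized as in \cite{Sukhov}. Masses and multipole moments are in geometric units. The field and the metric are
\begin{equation}
\Phi=\frac{\sigma_0}{\sqrt2}\,\chi\,e^{-i\Omega t+im\varphi},\qquad
ds^2=-N^2dt^2+d\ell^2+X(d\varphi-\omega\,dt)^2 ,
\end{equation}
where $\Omega>0$, $m\ge1$, and $d\ell^2$ is the metric of the meridional plane. The field equations make the functional
\begin{equation}
\begin{split}
8\pi\F=\int dV\bigg\{&-\frac N2\,{}^{(3)}\mathcal R-\frac{X}{4N}|\nabla\omega|^2
-\frac{\sigma_0^2}{2N}(\Omega-m\omega)^2\chi^2\\
&+\frac{\sigma_0^2N}{2}\left[|\nabla\chi|^2+\frac{m^2\chi^2}{X}+\chi^2(1-\chi^2)^2\right]\bigg\}
\end{split}
\label{F}
\end{equation}
stationary. Up to a term at infinity, it is minus the action per unit time, and $dV$, $\nabla$ and ${}^{(3)}\mathcal R$ refer to the slice $t=\mathrm{const}$. Varying $\omega$ gives
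\begin{equation}
\nabla\cdot\left(\frac XN\nabla\omega\right)=-2m\,\varrho,\qquad
\varrho=\frac{\sigma_0^2(\Omega-m\omega)\chi^2}{N}.
\label{drag}
\end{equation}
Here $\varrho$ is the charge density. The charge is $Q=\frac1{8\pi}\int\varrho\,dV$, and $J=mQ$.

\section{Thin-shell expansion}

The expansion parameter is
\begin{equation}
\eps=m\sigma_0 .
\end{equation}
We let $\eps\to0$ at a fixed position along the family of stars. The winding number may be fixed or may grow more slowly than $1/\sigma_0$. The symbol $\tilde O$ denotes an order of magnitude up to powers of $\ln\eps$.

\subsection{The spherical star}

At zeroth order $\chi=1$ in a region $D$ and $\chi=0$ outside it. The shell has the profile $\chi'=-\chi(1-\chi^2)$ and the tension $\tau=\sigma_0^2\int_0^1\chi(1-\chi^2)d\chi=\sigma_0^2/4$. The functional becomes
\begin{equation}
8\pi\F_0=-\frac12\int N\,{}^{(3)}\mathcal R\,dV-\int_D p\,N\,dV+\tau\int_{\partial D}N\,dA,
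\qquad p=\frac{\sigma_0^2\Omega^2}{2N^2}.
\end{equation}
It describes a fluid whose pressure and energy density both equal $p$, enclosed by a domain wall. Its spherical solutions are those of \cite{FLP}, which we recall in convenient variables.

Let the spatial metric be $dr^2/f+r^2(d\theta^2+\sin^2\theta\,d\varphi^2)$, let a dot denote $r\,d/dr$, and put
\begin{equation}
h=\frac1f-1,\qquad u=r^2p,\qquad v=\frac uf,\qquad x=\frac{\dot N}{N}.
\end{equation}
The Einstein equations are
\begin{equation}
\dot h=(1+h)(v-h),\qquad \dot v=2v(1-h),\qquad x=\frac{h+v}{2}.
\label{TOV}
\end{equation}
The interior follows the single regular trajectory, on which $v\simeq3h\propto r^2$ near the center. The exterior has $u=v=0$ and $N^2=f=1-2M/r$.

Let the shell be at $r=R$, and let $a$ and $b$ be the inner and outer values of $\sqrt f$ there. Israel's conditions \cite{Israel} say that each principal curvature of the shell drops by $\tau/2$ across it. These curvatures are $k_t=\sqrt f\,x/r$ and $k_\theta=\sqrt f/r$. Hence
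\begin{equation}
R=\frac{8(a-b)}{\sigma_0^2},\qquad q\equiv\sqrt f\,(1-x)\ \text{ is continuous}.
\end{equation}
On both sides $3f-2q\sqrt f=1+u$. Outside, this gives
\begin{equation}
3b=q+\sqrt{q^2+3},\qquad \C\equiv\frac MR=\frac{1-b^2}{2}=b(b-q).
\label{b}
\end{equation}
Since $u>0$ and $h>0$ inside, we have $q<b<a<1$. Each point of the trajectory is therefore the surface of exactly one star, with $R\sim M\sim\sigma_0^{-2}$ and $\Omega\sim\sigma_0$. A subscript $R$ will denote a value just inside the shell.

\subsection{The vortex}

For $m\ne0$ the amplitude must vanish on the axis. At proper distances $\varpi\ll R$ from the axis the geometry is flat and $\Omega^2\sim1/R$ is negligible. The energy per unit length within a distance $\delta$ is then $\pi\sigma_0^2E(\delta)$, where
\begin{equation}
E(\delta)=\min\int_0^\delta\left[\chi'^2+\frac{m^2\chi^2}{\varpi^2}+\chi^2(1-\chi^2)^2\right]\varpi\,d\varpi
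=m^2\ln\frac{\delta}{r_m}+o(1)
\label{core}
\end{equation}
for large $\delta$, with $\chi(0)=0$ and $\chi(\delta)=1$. This defines the core radius $r_m$. In Appendix \ref{app:core} we show that
\begin{equation}
\frac2e\,m^2\le r_m\le m^2 .
\label{rm}
\end{equation}
Thus $r_m/R\sim\eps^2$ for every $m$, and the hole of the torus shrinks to a line.

Equation \eqref{drag} gives $\omega\sim\eps/R$. Choose $r_m\ll\delta\ll R$, use \eqref{core} for $X<\delta^2$, and set $\chi=1$ in the rest of $D$. The terms of \eqref{F} that depend on rotation are then
\begin{equation}
\begin{split}
8\pi\F_2={}&\frac{\eps^2}{2}\int_{D,\;X>\delta^2}\frac NX\,dV
+\pi\eps^2\ln\frac{\delta}{r_m}\int_{D\,\cap\,\mathrm{axis}}N\,d\ell\\
&+\frac\Gamma2\int_D\frac\omega N\,dV-\frac14\int\frac XN|\nabla\omega|^2dV,
\qquad \Gamma=2m\sigma_0^2\Omega .
\end{split}
\label{F2}
\end{equation}
The dependence on $\delta$ cancels between the first two terms. While $\F_0\sim R$, we have $\F_2=\tilde O(\eps^2R)$.

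The omitted terms are of two kinds. The first kind is present without rotation and comes from the finite thickness of the shell and from $\chi-1\sim\Omega^2$ in the bulk. These terms have relative size $\sigma_0^2\le\eps^2$, but they preserve spherical symmetry. They only shift the background, so they change the higher moments by a relative amount $O(\eps^2)$. The spherical part of the perturbation caused by $\F_2$ has a similarly small effect.

The second kind depends on rotation:
\begin{itemize}
\item The term $m^2\omega^2$ in \eqref{F} is of order $\eps^2\omega^2R^3$.
\item The charge missing from the core contributes $\tilde O(\sigma_0^2\Omega^2r_m^2R)$.
\item The vortex, of tension $T=\tilde O(\eps^2)$, pulls a dimple in the shell at each pole. Its energy is $\tilde O(T^2/\tau+Tr_m)$.
\item The self-gravity of the vortex contributes $\tilde O(T^2R)$.
\end{itemize}
Each of these is $\tilde O(\eps^4R)$. To the order we need, a rotating SBS is therefore a stationary point of $\F_0+\F_2$.

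\section{Rotating star families}

On the spherical background \eqref{drag} reads
\begin{equation}
\mathcal L\omega+\frac{\partial_\theta(\sin^3\theta\,\partial_\theta\omega)}{\sin^3\theta}
=-\frac{\Gamma\,\Theta}{\sin^2\theta},\qquad
\mathcal L=\frac{N\sqrt f}{r^2}\,\partial_r\,\frac{r^4\sqrt f}{N}\,\partial_r ,
\end{equation}
where $\Theta=1$ for $r<R$ and $\Theta=0$ otherwise. We write $L=l(l+1)$ and $\lambda=(l-1)(l+2)$, and expand $\omega=\sum_{l\ \mathrm{odd}}\omega_l(r)P_l'(\cos\theta)$. Using $\int_{-1}^1P_l'\,dz=2$ and $\int_{-1}^1(1-z^2)P_l'^2dz=2L/(2l+1)$, we get
\begin{equation}
(\mathcal L-\lambda)\,\omega_l=-\frac{2l+1}{L}\,\Gamma\,\Theta .
\label{modes}
\end{equation}
Both $\omega_l$ and $\sqrt f\,\dot\omega_l$ are continuous at the shell. We require decay at infinity and exclude the solution $r^{-l-2}$ at the center.

Every odd multipole is sourced at first order in $\eps$. This is the main difference from rigid rotation, which sources only $l=1$. It arises because each boson carries the same angular momentum, whatever its distance from the axis.

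The background equation $\nabla^2N=2pN$ integrates to $\int_0^rr^2dr/(N\sqrt f)=r^3\sqrt f\,x/(2Nu)$. Hence the $l=1$ mode obeys $\dot\omega_1=-3\Gamma x/(4u)$ inside, while $\omega_1=2J/r^3$ outside. Matching the two and using $\Gamma r/N=\eps\sqrt{8u}$, we find
\begin{equation}
j=\frac{x_R}{\C^2\sqrt{8v_R}}\;m\sigma_0+\tilde O(\eps^3).
\label{spin}
\end{equation}
So the thin-shell limit at fixed $m$ is a slow-rotation limit. Keeping $j$ of order one requires $m$ to grow like $1/\sigma_0$.

The compactness differs from \eqref{b} by $\tilde O(\eps^2)$. The decline reported in \cite{Sukhov} therefore levels off at the spherical value, which exceeds $1/3$ at the mass maximum (see \cite{FLP} and Appendix \ref{app:bg}). Note that our $R$ is the areal radius of the shell, whereas \cite{Sukhov} uses the radius containing 99\% of the Komar mass.

\subsection{Ergoregions}

An ergoregion is a region where $U=|\omega|\sqrt X/N$ exceeds one. For $l\ge3$ the maximum principle applied to \eqref{modes} gives $0\le\omega_l\le\Gamma(2l+1)/(L\lambda)$. The addition theorem for spherical harmonics gives $|\sin\theta\,P_l'|\le\sqrt{L/2}$. Also
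\[
\sum_{l=3,5,\dots}\frac{2l+1}{\lambda\sqrt{2L}}\le\frac7{\sqrt{24}}\sum_{l=3,5,\dots}\frac1{l^2-1}<\frac38 .
\]
Outside the star $\omega_l\propto r^{-l-2}\,{}_2F_1(l-1,l+2;2l+2;2M/r)$, so each $r\omega_l/N$ decreases with $r$. Adding the explicit $l=1$ mode, we find that at first order, everywhere,
\begin{equation}
U\le m\sigma_0\,\max_{r\le R}\ \sqrt{8u}\left[\frac38+\frac{a\,x_R}{4b\,u_R}
+\frac34\int_r^R\frac xu\,\frac{dr}r\right].
\label{ergo}
\end{equation}
The maximum is finite because $x$ and $u$ are both proportional to $r^2$ at the center. It depends only on the position along the family, and not on $m$ or $\sigma_0$. Ergoregions are therefore absent for small $m\sigma_0$, even in the most compact stars.

\subsection{Multipole moments}

\paragraph{Current moments.}
At infinity $\omega_l\simeq2S_l/(l\,r^{l+2})$, as explained in Appendix \ref{app:GH}. Let $g_l$ be the solution of $\mathcal Lg_l=\lambda g_l$ that starts as a positive multiple of $r^{l-1}$ at the center. As long as $g_l>0$, the flux $r^4\sqrt f\,g_l'/N$ cannot decrease. So $g_l$ is positive and nondecreasing everywhere, and we can normalize it by $g_l\simeq r^{l-1}$ at infinity.

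Multiply \eqref{modes} by $r^2g_l/(N\sqrt f)$ and integrate. The left side becomes the Wronskian at infinity, $-2(2l+1)S_l/l$. This gives
\begin{equation}
\boxed{\;S_l=\frac{\Gamma}{2(l+1)}\int_0^R\frac{r^2g_l\,dr}{N\sqrt f}=\frac{2J}{l+1}\,\bar g_l>0\;}
\label{Sl}
\end{equation}
for all odd $l$, with relative error $\tilde O(\eps^2)$. Here $\bar g_l$ is the average of $g_l$ over the charge of the spherical star.

\paragraph{Mass moments.}
Solving the second-order equations directly would require coupling all the modes $\omega_l$. We avoid this with Green's reciprocity, the device that relates load and tidal Love numbers in geophysics. It expresses $M_l$ through the response of the \emph{non-rotating} star to a static tide.

For even $l\ge2$ we write the tidal solution, on each side of the shell, as
\begin{equation}
ds^2=-N^2(1-HP_l)dt^2+(1+HP_l)\frac{dr^2}f+r^2(1+KP_l)(d\theta^2+\sin^2\theta\,d\varphi^2).
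\label{RW}
\end{equation}
The shell moves outward by the proper distance $R\,\zeta_lP_l$. We normalize this linear perturbation by $H\simeq r^l$ at infinity. Appendix \ref{app:tide} constructs $H$, $K$ and $\zeta_l$ and shows that the normalization is always possible. In Appendix \ref{app:GH} we derive
\begin{equation}
\boxed{\;M_l=-\frac{\eps^2}2\,bR\,\zeta_l\,\Lambda_l
-\frac{\eps^2}4\int_0^R\frac{NK}{\sqrt f}\,dr+\mathcal D_l,
\qquad\Lambda_l=\ln\frac{2R}{r_m}-\sum_{k=1}^l\frac1k\;}
\label{Ml}
\end{equation}
with error $\tilde O(\eps^4R^{l+1})$. The last term is due to frame dragging:
\begin{equation}
\begin{split}
\mathcal D_l={}&\frac18\int_0^\infty\frac{r^2dr}{N\sqrt f}
\Big\langle\sin^2\theta\left[2fK\dot\omega^2+(H+K)(\partial_\theta\omega)^2\right]
-2\Gamma\Theta(H+K)\,\omega\Big\rangle_l\\
&-\frac{\Gamma R^3\zeta_l}{4b}\,\big\langle\omega(R,\theta)\big\rangle_l ,
\end{split}
\label{Dl}
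\end{equation}
where $\langle A\rangle_l=\int_{-1}^1A\,P_l\,d\cos\theta$. It is of order $\eps^2R^{l+1}$ and contains no $\ln\eps$.

\paragraph{Comparison with Kerr.}
By \eqref{rm} and \eqref{spin}, $\Lambda_l=2\ln(1/j)+O(1)$ uniformly in $m$. The reduced moments therefore behave as
\begin{align}
s_{2n+1}&\simeq\frac{(-1)^n}{j^{2n}}\,\frac{\bar g_{2n+1}}{(n+1)M^{2n}},\label{sred}\\
m_{2n}&=\frac{(-1)^{n+1}}{j^{2n-2}}\left[\frac{8\,b\,v_R\,\C^3}{x_R^2}\,
\frac{\zeta_{2n}}{M^{2n}}\,\ln\frac1j+O(1)\right].\label{mred}
\end{align}
The displayed coefficients depend only on the position along the spherical family. Appendix \ref{app:signs} proves three facts about them:
\begin{enumerate}
\item $\zeta_2>0$ for every star.
\item $\zeta_l<0$ for every star and every $l\ge6$.
\item $\zeta_4>0$ at small compactness, while $\zeta_4<0$ on an open interval of the family containing the first mass maximum.
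\end{enumerate}
The limits as $m\sigma_0\to0$ follow.
\begin{center}
\begin{tabular}{llll}
\hline
Moment & Limit & Rate & Stars\\
\hline
$m_2$ & $+\infty$ & $\ln(1/j)$ & all\\
$s_{2n+1}$, $n\ge1$ & $(-1)^n\infty$ & $j^{-2n}$ & all\\
$m_4$ & $-\infty$ & $j^{-2}\ln(1/j)$ & small compactness\\
$m_4$ & $+\infty$ & $j^{-2}\ln(1/j)$ & near the mass maximum\\
$m_{2n}$, $n\ge3$ & $(-1)^n\infty$ & $j^{2-2n}\ln(1/j)$ & all\\
\hline
\end{tabular}
\end{center}

The negative $s_3$ seen in \cite{Sukhov} has the sign that \eqref{sred} requires at every compactness. Two other features seen at $\sigma_0=0.15$ cannot survive the limit. The quadrupole $m_2$ cannot stay near one, and $m_4$ cannot stay negative near the mass maximum. Both changes are driven by a logarithm, so they may set in only at much smaller $\sigma_0$. At moderate $\sigma_0$ all three terms of \eqref{Ml} should be kept.

\paragraph{Weak gravity.}
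For $\C\ll1$ and $R\gg m^2$ the results are elementary. The background has $\Omega^2=1/R$ and $M=5\sigma_0^2R^2/24$, and $J/M=\frac45m\sqrt R$. Further, $g_l=r^{l-1}$, $H=K=r^l$ and $\zeta_l=(6-l)R^l/(2\lambda)$, while $\mathcal D_l$ is suppressed by a factor $\C$. Hence
\begin{equation}
S_l=\frac{6JR^{l-1}}{(l+1)(l+2)},\qquad
M_l=-\frac{\eps^2R^{l+1}}4\left[\frac{6-l}{\lambda}\,\Lambda_l+\frac1{l+1}\right],
\label{weak}
\end{equation}
and in particular
\begin{equation}
m_2=\frac{15}8\left(\ln\frac{2R}{r_m}-\frac76\right),\quad
s_3=-\frac{15R}{32m^2},\quad
m_4=-\frac{125R}{384m^2}\left(\ln\frac{2R}{r_m}-\frac{17}{60}\right).
\end{equation}

\paragraph{Other potentials.}
The relation $S_l=2J\bar g_l/(l+1)$ uses only \eqref{drag} with a spherical metric and a spherical charge density. It therefore holds for any boson star that becomes spherical outside a thin core as $j\to0$. This includes the strongly coupled quartic model of \cite{Ryan,Vaglio}. In its Newtonian limit $\varrho\propto r^{-1}\sin(\pi r/R)$, which gives $S_3=\frac12(1-6/\pi^2)JR^2$.

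In \cite{Vaglio} a term of $S_3$ linear in the spin was found and was subtracted as a numerical artifact, in order to recover $S_3\propto j^3$. Equation \eqref{Sl} shows that the linear term has a nonzero continuum limit. The reduced octupole of those stars also tends to $-\infty$ at small spin.

\section{Conclusions}

We obtained an analytical description of rotating SBS in the thin-shell limit. The star is a spherical Friedberg-Lee-Pang star pierced by a vortex of relative width $(m\sigma_0)^2$. Its spin is proportional to $m\sigma_0$, its compactness tends to the spherical value, and it has no ergoregion.

Equations \eqref{Sl} and \eqref{Ml} give all of its multipole moments without any weak-field assumption. The exterior tends to Schwarzschild, but not along the Kerr family: the higher moments appear already at first and second order in the spin. The nearly Kerr moments found at intermediate $\sigma_0$ therefore cannot recur as $\sigma_0\to0$ at any fixed winding number.

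The regime in which $m\sigma_0$ is of order one lies outside the expansion, and we have not addressed dynamical stability. It would also be useful to evaluate \eqref{Ml} numerically and find the value of $\sigma_0$ at which $m_4$ turns positive again.

\section{Appendix}

\subsection{The core radius}\label{app:core}

Put $z=1-\chi^2\le1$. Then $\chi'^2+\chi^2z^2\ge-zz'$, and integration by parts gives
\[
E\ge\int_0^\delta\left[\frac{z^2}2+\frac{m^2(1-z)}\varpi\right]d\varpi .
\]
The integrand is smallest at $z=\min(1,m^2/\varpi)$, so $E\ge m^2\ln(\delta/m^2)$ for $\delta>m^2$. Extending a profile by $\chi=1$ shows that $E-m^2\ln\delta$ is nonincreasing in $\delta$. It therefore has a limit, and $r_m\le m^2$.

For the other bound take $\chi^{-2}=1+(n/\varpi)^{2n}$ with $n=2m^2$, adjusted to equal one at $\delta$. As $\delta\to\infty$, the three terms of \eqref{core} give $n/4$, $m^2\ln(\delta/n)$ and $\frac n2B(1+\frac1n,2-\frac1n)$. The beta function $B(1+t,2-t)$ is convex in $t$ and equals $1/2$ at $t=0$ and $t=1$, so the last term is at most $n/4$. Thus $E\le m^2+m^2\ln(\delta/2m^2)+o(1)$, which means $r_m\ge2m^2/e$.

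\subsection{Bounds on the spherical family}\label{app:bg}

We use the following comparison rule. Suppose that $\Delta$ is bounded at the center and that $\dot\Delta=-\gamma\Delta+G$, with $\gamma(0)>0$ and $G>0$ for $r>0$. Then $\Delta>0$, because the integrating factor vanishes at $r=0$.

For $\Delta=15h/(5+4h)-v$, equations \eqref{TOV} give $\gamma(0)=1$ and $G=60h^3(7+8h)/(5+4h)^3$. Moreover, $v$ grows only when $h<1$, and $h$ grows only when $h<v$. Hence on the whole trajectory
\begin{equation}
v<\frac{15h}{5+4h},\qquad 0<h,\,v,\,x<\frac53 .
\label{box}
\end{equation}

We call the initial part of the trajectory, on which $v>h$, the first arc. On it $h$ increases. It can end only at $h>1$, because $\dot v-\dot h=2v(1-h)$ when $v=h$, and $h=v=1$ is a fixed point. We claim that the first mass maximum lies on this arc, at $h>4/5$.

Along the family $M\propto(1-b^2)(a-b)$, and
\[
\dot a=-a(x-h),\qquad\dot q=-qx-3a(x-h),\qquad\dot b=\frac{b\,\dot q}{3b-q}.
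\]
Using \eqref{b} and $ax=a-q$, we find that $\dot M$ is a positive multiple of
\begin{equation}
Z=(x-h)\left(3a-3b+q-\frac{q^2}b\right)+qx^2 .
\end{equation}
On the first arc $x>h$. If $q\ge0$, that is if $\C\le1/3$, then $Z>0$ because $q<b<a$.

Now let $q<0$ and $h\le4/5$. Then $x>1$, and \eqref{box} gives $h>2/3$ and $x<1.14$. It follows that $0.745<a<0.775$, $|q|<0.11$ and $b>1/2$. The large bracket in $Z$ equals $3a-\sqrt{q^2+3}-q^2/b$ and exceeds $0.47$. Therefore
\[
Z>0.47\,(x-0.8)-1.01\,(x-1)>0 .
\]
Finally, at the end of the arc $x=h>1$, so $Z<0$. This proves the claim.

\subsection{The tidal solution}\label{app:tide}

At fixed $\Omega$ the metric \eqref{RW} gives $\delta p=pHP_l$. The $r\theta$ and $rr$ Einstein equations, both inside and outside, are
\begin{equation}
\dot K=\dot H+2xH,\qquad\lambda(K-H)=2fx\,(\dot K-2H)+4(1-f)H .
\label{HK}
\end{equation}
They are the first-order form of the standard static tidal equation \cite{DamourNagar} for unit sound speed. Put $Y=\dot K/H$. Differentiating the second equation and using the first, we get
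\begin{equation}
\dot Y=L-Y-Y^2+h(L+Y)+2v(Y-2),\qquad Y(0)=l .
\label{Ric}
\end{equation}

Under the perturbation the shell moves to $r=R(1+\sqrt f\,\zeta P_l)$. Continuity of the trace-free angular part of the extrinsic curvature makes $\zeta$ the same on both sides. Continuity of the induced metric makes $H-2\sqrt f\,x\zeta$ and $K+2\sqrt f\,\zeta$ continuous. The outer values are thus
\begin{equation}
H_+=H_R-2(a-b)\zeta,\qquad K_+=K_R+2(a-b)\zeta .
\label{jump}
\end{equation}

Since the tension is constant, $\delta k_t$ and $\delta k_\theta$ are also continuous, where $k_\theta$ is now half of the angular trace. With $W=\sqrt f\,(\dot K-xH)$, their $P_l$ coefficients obey
\begin{align}
-2R\,\delta k_t&=W-2\zeta\sqrt f\,r^2\partial_r\!\left(\frac{\sqrt f\,x}r\right)=W+2(2+q^2-3f)\,\zeta,\\
2R\,(\delta k_t+\delta k_\theta)&=\lambda\zeta-q\,(H-2\sqrt f\,x\zeta).
\end{align}
The second expression is automatically continuous. The first gives $W_+=W_R-6(a^2-b^2)\zeta$.

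In terms of $W$, the second equation of \eqref{HK} reads
\[
\lambda(K-H)=2(\sqrt f-q)W+(4+2q^2-6f)H .
\]
We take its jump and divide by $a-b$:
\[
4\lambda\zeta=6(a+b)H_R-2W_R-\left[12(b-q)(a+b)+8+4q^2-12b^2\right]\zeta .
\]
Define $\beta=(3b-q)/a=\sqrt{(1-x_R)^2+3(1+h_R)}$. Solving for $\zeta$ gives
\begin{equation}
\zeta_l=\frac{a\,(4+\beta-Y_R)\,H_R}{2\lambda+4(1-a^2)+2a^2x_R(2+\beta)} .
\label{zeta}
\end{equation}
The denominator exceeds $2\lambda$. Equations \eqref{HK}, \eqref{jump} and \eqref{zeta} determine the tidal solution up to scale.

It remains to show that an interior solution with $H>0$ at the center grows as a \emph{positive} multiple of $r^l$ at infinity. The right side of \eqref{Ric} is positive at $Y=l$ and negative at large $Y$. So $Y$ stays finite and above $l$, and \eqref{HK} gives $K>H>0$ inside.

Next we show that $K_+>H_+$. This is clear from \eqref{jump} if $\zeta\ge0$. If $\zeta<0$, then \eqref{HK}, \eqref{zeta} and $ax_R=a-q>a-b$ give
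\[
\lambda(K_R-H_R)>2a^2x_R(Y_R-2)H_R>2a(a-b)(Y_R-2)H_R>4\lambda(a-b)|\zeta| ,
\]
and again $K_+>H_+$. Since $K_++H_+=K_R+H_R>0$, we also have $K_+>0$.

Let $(H_d,K_d)$ be the vacuum solution with $H_d\simeq r^{-l-1}$. Its $Y$ tends to $-l-1$ at infinity. Followed inward with \eqref{Ric}, it can reach neither $0$, where $\dot Y>0$, nor $-\infty$, where $\dot Y<0$. Hence $H_d>0$ and $\dot K_d<0$. Together with $H_d-K_d=\int_r^\infty2xH_d\,dr/r$ this gives $0<K_d<H_d$.

It follows that $KH_d-K_dH>0$ just outside the shell. This determinant of two solutions of \eqref{HK} cannot change sign. It equals $(1-f)(\dot HH_d-\dot H_dH)/\lambda$, which at infinity has the sign of the coefficient of $r^l$ in $H$. That coefficient is therefore positive. In particular there is no regular decaying static mode, and the normalized solution has $H_R>0$.

\subsection{The sign of the shell displacement}\label{app:signs}

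By \eqref{zeta}, $\zeta_l$ has the sign of $4+\beta-Y_R$.

For $l=2$, the bounds \eqref{box} show that the right side of \eqref{Ric} at $Y=17/3$ is less than
\[
6-\frac{17}3-\frac{289}9+19\cdot\frac53=-\frac19 .
\]
Thus $Y<17/3<4+\sqrt3<4+\beta$, and $\zeta_2>0$.

For higher $l$ we apply the comparison rule to $\Delta=Y-l-ch$, with $c$ constant. Here $\gamma(0)=2l+1$ and
\[
G=l(l+2-2c)\,h+c(2-c)\,h^2+(2l-4-c+ch)\,v .
\]
For $l\ge6$ take $c=1$. Then $G>0$, so $Y>6+h$. By \eqref{box}, $\beta^2<4+3h_R<(2+h_R)^2$. Hence $\zeta_l<0$.

For $l=4$ and small compactness, $Y_R\to4$ and $\beta\to2$, so $\zeta_4>0$. For compact stars take $c=3$. Then $G=(1+3h)v-3h^2$ is positive on the first arc, so $Y>4+3h$ there. If in addition $h_R\ge4/5$, then $h_R<x_R<(h_R+5/3)/2$ gives $|1-x_R|<h_R/2$. Therefore
\[
\beta^2<\tfrac14h_R^2+3h_R+3<9h_R^2 ,
\]
and $\zeta_4<0$. By Appendix \ref{app:bg}, this part of the family contains the first mass maximum in its interior.

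\subsection{Geroch-Hansen moments and reciprocity}\label{app:GH}

We first identify the moments. A stationary vacuum exterior is a series in $1/r$ whose coefficients are rotationally covariant polynomials in the GH moments \cite{Thorne}. This structure persists in the Regge-Wheeler gauge about Schwarzschild, which is fixed algebraically, mode by mode. A moment of order $l$ has the dimension of length to the power $l+1$.

At first order, $\omega_l$ can contain only $S_l$ times powers of $M$. Its leading coefficient is then the one of linearized gravity, $\omega_l\simeq2S_l/(l\,r^{l+2})$ \cite{Ryan}.

At second order, the $P_l$ component of the metric contains $M_l$ and the products $S_{l_1}S_{l_2}$ with $l_1+l_2\ge l$, again times powers of $M$. The products fall off as $r^{-l_1-l_2-2}$, hence at least as fast as $r^{-l-2}$. So the $P_l$ component of $N$ begins with $-M_l/r^{l+1}$, and the shifts required in quasi-isotropic coordinates do not arise. The same selection rule makes the radial integrand of \eqref{Dl} fall off at least as $r^{-2}$.

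Now let $y$ denote the second-order perturbation of the metric and the shell, and let $y_T$ denote the tidal solution. They satisfy
\[
\F_0''\,y=-\F_2',\qquad\F_0''\,y_T=0 .
\]
The operator $\F_0''$ is the second variation, so it is symmetric and includes the junction conditions. Pair the first equation with $y_T$ and the second with $y$, and subtract. This expresses $\delta_T\F_2$, the first variation of $\F_2$ along the tide, as a surface integral at infinity.

Only the $P_l$ component of $y$ contributes to this integral. It decays as $r^{-l-1}$ while $y_T$ grows as $r^l$, so only the leading flat-space terms survive. These are described by the Newtonian potentials $\psi=-M_lP_l/r^{l+1}$ and $\psi_T=-r^lP_l/2$, for which the quadratic part of $\F_0$ is $\frac1{8\pi}\int|\nabla\psi|^2dV$. Therefore
\begin{equation}
\delta_T\F_2=\frac1{4\pi}\oint(\psi_T\,\partial_r\psi-\psi\,\partial_r\psi_T)\,dA=-\frac{M_l}2 .
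\label{recip}
\end{equation}

It remains to vary \eqref{F2}, starting with its first line. In the metric \eqref{RW}, the element
\[
\frac NX\,dV=\frac{N}{\sqrt f}\,\frac{dr\,d\theta\,d\varphi}{\sin\theta}
\]
and the element $N\,d\ell$ on the axis are both unperturbed. Only the limits of integration change. The tube $X=\delta^2$ moves to $\sin\theta=(\delta/r)(1-K/2)$, which increases $\int d\theta/\sin\theta$ by $K$. The shell moves by $aR\zeta_lP_l$ in the inner coordinate. For even $l$,
\[
\int_{-1}^1\frac{1-P_l(z)}{1-z^2}\,dz=2\sum_{k=1}^l\frac1k .
\]
The first line of \eqref{F2} therefore varies by
\begin{equation}
2\pi\eps^2\,bR\,\zeta_l\,\Lambda_l+\pi\eps^2\int_0^R\frac{NK}{\sqrt f}\,dr .
\label{var1}
\end{equation}

In the second line $\omega$ need not be varied, because it makes $\F_2$ stationary. It stays continuous on the displaced shell, since $\sqrt f\,\dot\omega$ is continuous. The coefficients of $\omega$, $\dot\omega^2$ and $(\partial_\theta\omega)^2$ change by the relative amounts $(H+K)P_l$, $2KP_l$ and $(H+K)P_l$ respectively. The motion of the shell adds $\pi\Gamma R^3\zeta_l\langle\omega\rangle_l/b$ to the source term. It adds nothing to the gradient term, whose integrand is continuous. The total is $-4\pi\mathcal D_l$. Adding \eqref{var1} gives $8\pi\,\delta_T\F_2$, and \eqref{recip} then yields \eqref{Ml}.

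\subsection{Two checks}

The first check is in strong gravity. For a slowly rotating black hole there is no matter, and only the gradient term of \eqref{Dl} remains, integrated over $r>2M$. We have $\omega=2J/r^3$, and the regular $l=2$ tide has $K=r^2-2M^2$. Thus
\[
M_2=9J^2\,\langle\sin^2\theta\rangle_2\int_{2M}^\infty\frac{r^2-2M^2}{r^4}\,dr
=9J^2\left(-\frac4{15}\right)\frac5{12M}=-\frac{J^2}M ,
\]
which is the Kerr value.

The second check derives \eqref{weak} without reciprocity. In flat space $p=2\tau/R$, and a displacement $\xi P_l$ of the shell changes $8\pi\F$ by
\[
\frac{2\pi\tau\lambda}{2l+1}\,\xi^2+2\pi\eps^2\Lambda_l\,\xi .
\]
Equilibrium requires $\xi=-(2l+1)\eps^2\Lambda_l/(2\tau\lambda)$. The source of the linearized potential is $T_{00}+T_{ii}=4\Omega^2|\Phi|^2-2V$. It equals $8\tau/R$ in the bulk and $-\tau$ per unit area on the shell. On the vortex it equals $-\pi\eps^2$ per unit length, because rescaling $\varpi$ in \eqref{core} shows that the potential term there is $m^2/2$. The $l$-th moment of this source is
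\[
8\pi M_l=\frac{4\pi}{2l+1}\,\big[8-(l+2)\big]\,\tau\,\xi\,R^{l+1}-\frac{2\pi\eps^2R^{l+1}}{l+1}.
\]
Substituting $\xi$ reproduces \eqref{weak}. The factor $6-l$ thus comes from the competition between the attractive interior and the repulsive shell.

\end{document}
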